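\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\nr}[1]{\Vert #1\Vert}
\newcommand{\ppt}{p_{\mathrm{pt}}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vect}{Vect}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}

\title{A short proof of the complexity theorem\\ for cut and projection tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Julien states that the number of patches of size $n$ in a cut and
projection tiling with almost-canonical acceptance domain grows like $n^\alpha$,
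for an explicit integer $\alpha$. We give a short and self-contained proof. Its
growth estimates all come from one elementary fact: a lifted patch stays at
bounded Hausdorff distance from a ball of the physical space. The exponent then
appears as a sum of dimensions of linear images of this space. The proof allows
periods, and it applies to every polytopal acceptance domain.
\end{abstract}

\section*{Introduction}

Cut and projection sets are the standard models of quasi-crystals. One keeps the
points of a lattice of $\R^N$ which lie in a strip $K+E$ along a $d$-dimensional
subspace $E$, and one projects them to $E$. A natural measure of the order of
such a set is its complexity $p(n)$, the number of its patches of size $n$ up to
translation.

The main theorem of Julien's article \cite[Theorem~2.3]{Jul} gives the order of
growth of $p$ when $K$ is an almost-canonical polytope. Each facet of $K$ has an
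exponent $\alpha_i$, defined by the rank of a group. Then $p(n)$ grows like
$n^\alpha$, where $\alpha$ is the largest sum of the exponents of $N-d$
transverse facets.

We derive this theorem from a single observation (Lemma~\ref{flat}): the lattice
points of norm at most $n$ in a strip form a set at bounded Hausdorff distance
from the ball of radius $n$ of $E$. Such a statement survives any linear map.
Now the translates of the hyperplane of a facet by lattice points $z$ are
labelled, without repetition, by integer vectors $q(z)$, where $q$ is linear.
The labels which matter therefore stay close to a convex body of size $n$ in
$q(E)$ and leave no large hole in it, so there are about $n^{\dim q(E)}$ of
them. The same observation shows that a patch determines its center up to a
bounded error. After this, each of the two bounds on $p(n)$ takes one paragraph.

Let us compare this with earlier work. Exact formulas were first found for
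billiard sequences \cite{AMST,Bar} and discrete planes \cite{BV}. Julien's
argument identifies pointed patches with the connected components of a set of
regular points. It counts these by means of a local description of the singular
set, equidistribution in subtori, and an induction on the dimension for
hyperplane arrangements. A further lemma deals with centers. Koivusalo and
Walton \cite{KW1} found an error in the identification
\cite[Proposition~2.1]{Jul}. They repaired the argument under a different
hypothesis, called quasicanonical, and then refined it to obtain the exponent of
every aperiodic set with a convex polytopal domain \cite[Theorem~6.1]{KW1}.
Walton \cite[Theorem~2.6]{Wal} extended their result to non-convex domains.
Both articles count pointed patches. Their exponent for a facet is the
difference of two growth rates, that of the lattice points of a strip and that
of those among them which stabilize the hyperplane.

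The proof below estimates neither of these two quantities. It uses no
equidistribution or density theorem, no induction, and no description of the
singular set or of the set of points which produce a given patch. Some of its
ideas are borrowed. Cutting by whole hyperplanes for the upper bound, and by a
grid in a small box for the lower bound, is Julien's plan. That the lower bound
survives without his identification is due to Koivusalo and Walton. Counting
cells through their vertices is classical \cite[Section~6.1]{Mat}, and the
rounding step in Lemma~\ref{flat} is the usual reason why model sets are
relatively dense \cite{Moo}. Our contribution is to reduce all the growth
estimates to that lemma by means of the maps $q$.

Sections~\ref{sec:def} and~\ref{sec:main} contain the whole proof, and use none
of the results just quoted. Sections~\ref{sec:ex} and~\ref{sec:cohom} give
applications.

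\section{Definitions and First Properties}\label{sec:def}

\subsection{Cut and Projection Sets and Their Patches}

We work in the setting of \cite{Jul}. Let $\R^N=E\oplus F$, with $\dim E=d$ and
$0<d<N$. We write $y=\pi(y)+y^*$, with $\pi(y)\in E$ and $y^*\in F$. We assume
that $\pi$ is injective on $\Z^N$ and that $\Gamma=\{z^*: z\in\Z^N\}$ is dense in
$F$. The group $E\cap\Z^N$ may be non-zero. The \emph{acceptance domain} $K$ is a
compact convex polytope of $F$ with non-empty interior. Distances are measured
in the $1$-norm, $\B(y,r)$ is the closed ball, and $D=E\cap\B(0,1)$. We write
$f(n)\asymp g(n)$ if $f(n)/g(n)$ lies between two positive constants for all
large $n$.

\begin{definition}
Fix a \emph{regular} point $x_0\in\R^N$, that is, one for which $x_0^*+\Gamma$
misses $\partial K$. Let $\Lambda=(x_0+\Z^N)\cap(K+E)$. The \emph{patches of size
$n$} of the cut and projection set $\pi(\Lambda)$ are the sets
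$A(y,n)=\pi(\Lambda\cap\B(y,n))$, for $y\in\Lambda$. The \emph{complexity} $p(n)$
is their number up to translation.
\end{definition}

For $U\subseteq F$ and $x\in K$, put
\[
Z_n(U)=\{z\in\Z^N:\nr{z}\le n,\ z^*\in U\},\qquad P_n(x)=Z_n(K-x).
\]
Then $A(y,n)=\pi(y)+\pi(P_n(y^*))$, and $y^*$ ranges over the set
$X=(x_0^*+\Gamma)\cap K$, which is dense in $K$. Since $X+\Gamma$ misses
$\partial K$, the map $P_n$ is constant in a neighborhood of each point of $X$.

We call the sets $P_n(x)$, $x\in X$, the \emph{pointed patches}, and we denote
their number by $\ppt(n)$. A translation between the projections of two of them
has a vector in $\pi(\Z^N)$, and $\pi$ is injective on $\Z^N$. Hence $p(n)$ is
the number of pointed patches up to translation by $\Z^N$.

\subsection{The Exponent of a Facet}

Write $K=\{x\in F:\ell_i(x)\le c_i \text{ for } 1\le i\le m\}$, with one linear
form $\ell_i$ for each facet. The $H_i=\ker\ell_i$ are the \emph{singular
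hyperplanes}, and $\Gamma^i=\Gamma\cap H_i$ is the stabilizer of $H_i$ in
$\Gamma$. A set $I$ of $N-d$ indices is \emph{transverse} if
$\bigcap_{i\in I}H_i=\{0\}$, that is, if $(\ell_i)_{i\in I}$ is a system of
coordinates on $F$. Such sets exist because $K$ is bounded. Julien's exponents
are
\[
\alpha_i=\rk(\Gamma/\Gamma^i)-1,\qquad
\alpha=\max_{I\text{ transverse}}\ \sum_{i\in I}\alpha_i .
\]
Two parallel facets give the same $H_i$. Listing it twice does not affect
$\alpha$.

The subgroup $\ell_i(\Gamma)$ of $\R$ is isomorphic to $\Gamma/\Gamma^i$, so it
is free of rank $\alpha_i+1$. Let $\theta_i\in\R^{\alpha_i+1}$ be a vector whose
entries form a basis of this group. Taking coordinates in this basis defines a
surjective homomorphism $q_i:\Z^N\to\Z^{\alpha_i+1}$ such that
\begin{equation}\label{eq:q}
\ell_i(z^*)=\theta_i\cdot q_i(z).
\end{equation}
We extend $q_i$ linearly to $\R^N$, where \eqref{eq:q} still holds, and we set
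\[
\delta_i=\dim q_i(E),\qquad
\delta=\max_{I\text{ transverse}}\ \sum_{i\in I}\delta_i .
\]

Of the conditions which define an \emph{almost-canonical} domain
\cite[Definition~1.2]{Jul}, we need only the following one. If $v$ is any vertex
of the $i$-th facet $f_i$, then the sets $f_i-v+\gamma$, with
$\gamma\in\Gamma^i$, cover a neighborhood of $0$ in $H_i$.

\begin{prop}\label{exponent}
If $\Gamma^i$ spans $H_i$, then $\delta_i=\alpha_i$. This is the case for all
$i$ when $K$ is almost-canonical.
\end{prop}

\begin{proof}
By \eqref{eq:q}, the preimage of $\theta_i^\perp$ under the surjection $q_i$ is
$E+H_i$. So $q_i(E+H_i)$ has dimension $\alpha_i$. If $z\in\Z^N$ and
$z^*\in H_i$, then $q_i(z)=0$, and so $q_i(z^*)=-q_i(\pi(z))\in q_i(E)$. When
$\Gamma^i$ spans $H_i$, this gives $q_i(E+H_i)=q_i(E)$.

If $\Gamma^i$ does not span $H_i$, some non-zero linear form on $H_i$ vanishes
on $\Gamma^i$. Extend it to $F$, and let $v$ be a vertex where it attains its
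minimum on $f_i$. The form is non-negative on $f_i-v+\Gamma^i$, so this set is
not a neighborhood of $0$ in $H_i$.
\end{proof}

\section{Growth of the Complexity}\label{sec:main}

\subsection{Statement of the Theorem}

\begin{theo}\label{main}
There exist $C_1,C_2>0$ such that, for all $n\ge1$,
\[
C_1n^\delta\le p(n)\le\ppt(n)\le C_2n^\delta .
\]
If $K$ is almost-canonical, then $\delta=\alpha$.
\end{theo}

The almost-canonical case is \cite[Theorem~2.3]{Jul}. The last assertion follows
from Proposition~\ref{exponent}. Since $1\le p(n)\le\ppt(n)<\infty$ for every
$n$, it is enough to prove the inequalities for large $n$.

\subsection{Preliminary Lemmas}

Two compact sets are at Hausdorff distance at most $r$ if every point of either
one is within $r$ of a point of the other.

\begin{lemma}\label{flat}
Given $\eps,R>0$, there exists $r$ with the following property. If
$U\subseteq F\cap\B(0,R)$ contains a ball of $F$ of radius $\eps$, and if
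$n\ge r$, then $Z_n(U)$ and $nD$ are at Hausdorff distance at most $r$.
\end{lemma}

\begin{proof}
As $\Gamma$ is dense, the projection of $[0,1]^N$ on $F$ is covered by finitely
many balls $\B(w_j^*,\eps)$ with $w_j\in\Z^N$. Put $s=N+\max_j\nr{w_j}$. Any
$y\in\R^N$ can then be rounded to a lattice point $z=\lfloor y\rfloor+w_j$ with
\[
\nr{z-y}\le s\qquad\text{and}\qquad\nr{z^*-y^*}\le\eps .
\]
Let $t=s+R$ and $r=2t$, and let $u$ be the center of a ball of radius $\eps$ in
$U$. For $e\in(n-t)D$, rounding $e+u$ gives a point of $Z_n(U)$ within $t$ of
$e$. So every point of $nD$ is within $2t$ of $Z_n(U)$. Conversely, a point
$z\in Z_n(U)$ is within $R$ of $\pi(z)\in(n+R)D$, hence within $2R$ of $nD$.
\end{proof}

A lattice point $z$ can enter or leave $P_n(x)$ only when some $\ell_i(x)$
crosses the value $c_i-\ell_i(z^*)$. We collect these thresholds in the sets
\[
T_i(U,n)=\{c_i-\ell_i(z^*):z\in Z_n(U)\}\subseteq\R .
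\]
Both parts of the next lemma are obtained by applying a linear map to
Lemma~\ref{flat}.

\begin{lemma}\label{count}
\textup{(a)} If $U\subseteq F$ is bounded and has non-empty interior, then
$\Card T_i(U,n)\asymp n^{\delta_i}$.

\textup{(b)} We have $p(n)\asymp\ppt(n)$.
\end{lemma}

\begin{proof}
(a) By \eqref{eq:q}, $T_i(U,n)$ is in bijection with the set of integer vectors
$Y=q_i(Z_n(U))$. For large $n$, this set is at Hausdorff distance at most $r'$
from $nq_i(D)$, with $r'$ independent of $n$. Here $q_i(D)$ is a convex body of
dimension $\delta_i$. So $nq_i(D)$ is covered by $O(n^{\delta_i})$ unit balls.
The concentric balls of radius $r'+1$ cover $Y$, and each of them contains a
bounded number of integer vectors. This gives the upper bound. In the other
direction, $nq_i(D)$ is covered by $\Card Y$ balls of radius $r'$. Comparing
$\delta_i$-dimensional volumes in $q_i(E)$ gives the lower bound.

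(b) Lemma~\ref{flat} applies with the same $r$ to all the sets $K-x$, $x\in K$.
Suppose that $n\ge r$ and $P_n(x')=P_n(x)+w$. Choose a linear form of norm $1$
which takes the value $\nr{w}$ at $w$. Its maxima on the two patches differ by
$\nr{w}$, and both are within $r$ of its maximum on $nD$. So $\nr{w}\le2r$, and
a translation class contains at most $\Card(\Z^N\cap\B(0,2r))$ pointed patches.
\end{proof}

\subsection{Proof of the Theorem}

By Lemma~\ref{count}(b), it remains to show that $\ppt(n)\asymp n^\delta$.

\begin{proof}[Upper bound]
Every $P_n(x)$ is a subset of $Z_n(K-K)$. Cut $F$ along all the hyperplanes
$\{\ell_i=t\}$ with $1\le i\le m$ and $t\in T_i(K-K,n)$, and call the resulting
open convex pieces \emph{cells}. For $z\in Z_n(K-K)$, a cell misses the boundary
of $K-z^*$, so it lies either inside or outside this set. In particular, taking
$z=0$, a cell which meets $K$ lies in $K$, and $P_n$ is constant on such a cell.
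Each pointed patch is the value of $P_n$ on a non-empty open set, hence on one
of these cells.

A cell contained in $K$ is the interior of a polytope, so it has a vertex $v$.
This vertex is the solution of a system $\ell_i(v)=t_i$, $i\in I$, where $I$ is
transverse and $t_i\in T_i(K-K,n)$. At most $m$ of the hyperplanes pass through
$v$, so at most $2^m$ cells have $v$ as a vertex. By Lemma~\ref{count}(a),
\[
\ppt(n)\le 2^m\sum_{I\text{ transverse}}\ \prod_{i\in I}\Card T_i(K-K,n)
=O(n^\delta).\qedhere
\]
\end{proof}

\begin{proof}[Lower bound]
Take $I$ transverse with $\sum_{i\in I}\delta_i=\delta$. For $i\in I$, choose a
point $a_i$ in the relative interior of the $i$-th facet. Choose $\eta>0$ such
that, within distance $\eta$ of each $a_i$, the domain $K$ coincides with the
half-space $\{\ell_i\le c_i\}$. Fix a box
$Q=\{x\in F:\ell_i(x)\in J_i\text{ for } i\in I\}$, contained in $K$ and of
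diameter at most $\eta$, where the $J_i$ are non-empty open intervals.

Let $i\in I$ and $z\in Z_n(a_i-Q)$. Then $a_i-z^*\in Q$, so the threshold
$c_i-\ell_i(z^*)$ belongs to $J_i$. Moreover, for every $x\in Q$, the point
$x+z^*$ is within $\eta$ of $a_i$, and therefore
\[
z\in P_n(x)\iff \ell_i(x)\le c_i-\ell_i(z^*).
\]
Thus, for $x\in Q$, the set $P_n(x)$ tells on which side of each element of
$T_i(a_i-Q,n)$ the coordinate $\ell_i(x)$ lies. These thresholds divide $Q$ into
a grid of open boxes. Each box contains a point of $X$, and points of different
boxes have different pointed patches. By Lemma~\ref{count}(a),
\[
\ppt(n)\ge\prod_{i\in I}\big(1+\Card T_i(a_i-Q,n)\big)\asymp n^\delta .\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Examples and Applications}\label{sec:ex}

\subsection{Canonical Domains}

Let $K$ be the projection of the unit cube. Each $H_i$ is spanned by projections
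$e_j^*$ of basis vectors, so $\delta_i=\alpha_i$. The group $\ell_i(\Gamma)$ is
dense in $\R$, so $\alpha_i\ge1$, and clearly $\delta_i\le d$. Hence
$N-d\le\alpha\le d(N-d)$. We recover the three examples of \cite{Jul}.

For cubic billiards, $d=1$, and these inequalities give $p(n)\asymp n^{N-1}$.
For discrete hyperplanes, $d=N-1$ and $H_i=\{0\}$, so that
$\alpha=\rk\Gamma-1=d-\rk(E\cap\Z^N)$.

For the octagonal tiling, $N=4$, $d=2$, and $e_1^*,\dots,e_4^*$ have the same
Euclidean length and arguments $0,\pi/4,\pi/2,3\pi/4$. For a side parallel to
$e_1^*$, we have $\ell_i(z^*)=(z_2+z_4)+\sqrt2\,z_3$ up to a factor. So
$q_i(z)=(z_2+z_4,z_3)$ and $\alpha_i=1$. By symmetry all the sides have this
exponent, and $p(n)\asymp n^2$.

\subsection{General Polytopal Domains}

The kernel of the integer matrix $q_i$ is spanned by its integer points, which
form the group $L_i=\{z\in\Z^N:z^*\in H_i\}$. The projection on $F$ maps
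$\ker q_i$ onto $\vect\Gamma^i$, with kernel $E\cap\ker q_i$. Therefore
\[
\delta_i=d-\dim(E\cap\ker q_i)=d-\rk L_i+\dim\vect\Gamma^i ,
\]
and $\delta$ is the exponent found by Koivusalo and Walton. They measure the size
of a patch in $E$ rather than in $\R^N$. This does not change the order of
growth, since $\nr{\pi(z)}$ and $\nr{z}$ differ by at most $\diam K$ when
$z^*\in K-K$.

The proof of the two bounds did not use the convexity of $K$. It is enough that
$K$ be compact and equal to the closure of its non-empty interior, that
$\partial K$ lie in finitely many hyperplanes $\{\ell_i=c_i\}$, and that each of
these contain a point near which $K$ coincides with $\{\ell_i\le c_i\}$. These
are the polytopal windows of \cite{Wal}.

\section{The Link with Cohomology}\label{sec:cohom}

For $I$ transverse, let $V_I$ be the set of $x\in F$ such that
$\ell_i(x)\in c_i+\ell_i(\Gamma)$ for all $i\in I$. The union $L^{(0)}$ of the
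$V_I$ is the set of vertices cut out by the $\Gamma$-translates of the
hyperplanes of the facets. The criterion of Forrest, Hunton and Kellendonk
\cite{FHK}, in the form used in \cite{Jul}, says that the rational cohomology of
the tiling space is finitely generated exactly when $L^{(0)}/\Gamma$ is finite.
We do not reprove it. According to \cite{KW1}, its proper setting is that of
quasicanonical domains, which include the canonical ones.

Julien's link between complexity and cohomology \cite[Theorem~4.1]{Jul} follows
from this criterion, Theorem~\ref{main} and the next statement. The proof is his
comparison of ranks, carried out in one step instead of by induction. Related
groups of vertices are studied in \cite{KW2,Wal}.

\begin{prop}
We have $\alpha\ge\rk\Gamma-(N-d)$, with equality if and only if
$L^{(0)}/\Gamma$ is finite.
\end{prop}

\begin{proof}
In the coordinates $(\ell_i)_{i\in I}$, the set $V_I$ is a coset of the finitely
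generated group $G_I=\prod_{i\in I}\ell_i(\Gamma)$. This group contains $\Gamma$
and has rank $N-d+\sum_{i\in I}\alpha_i$. Hence
$\sum_{i\in I}\alpha_i\ge\rk\Gamma-(N-d)$, with equality exactly when
$G_I/\Gamma$, or equivalently $V_I/\Gamma$, is finite. Now take the maximum over
the finitely many transverse sets $I$.
\end{proof}

\end{document}
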